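\documentclass{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Law}{\operatorname{Law}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Weak order analysis for quasilinear SPDEs\\ driven by multiplicative space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the implicit Euler finite difference scheme for systems
$du=\bigl(\partial_x^2\Phi(u)+\partial_xF(u)+f(u)\bigr)dt+\sigma(u)dW$,
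where $\Phi$ is strongly monotone, $\sigma$ is elliptic and the noise is white in space and time. We prove weak convergence with every order below $\frac12$ in time and below $1$ in space, with no condition linking the step sizes. These orders are optimal. The test functions need not be smooth: the rate holds in the Wasserstein distance of $H^{-1/2}$ and, up to a logarithm, in total variation for finitely many Fourier modes. The proof combines a H\"older estimate for the scheme, a coupling which rotates the noise, and energy estimates in negative Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}

A guiding principle in the numerical analysis of parabolic Stochastic Partial Differential Equations (SPDEs) is that laws converge twice as fast as trajectories. For the stochastic heat equation with space-time white noise, the Euler finite difference scheme with time step $\tau$ and mesh $h$ has a strong error of size $\tau^{1/4}+h^{1/2}$, see \cite{Gy}. When the noise is multiplicative, this cannot be improved in general, even for the spatial average of the solution \cite{DG}. The weak error is expected to be of size $\tau^{1/2}+h$.

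For semilinear equations the principle is well established. The temporal order was obtained by Debussche \cite{De} under a restrictive condition on the diffusion coefficient. That condition was removed in \cite{CJK,HJK} by mild It\^o calculus, and by Br\'ehier and Debussche \cite{BD} by new estimates on the Kolmogorov equation, which also allow a Burgers type nonlinearity. Recent extensions include \cite{CHLW,ZZC}. All these proofs rest on the mild formulation, that is, on a fixed linear operator whose semigroup smooths the nonlinear terms. They also require test functions with several derivatives.

In this article we treat equations whose leading operator is itself nonlinear:
\begin{equation}\label{eq:SPDE}
du=\bigl(\partial_x^2\Phi(u)+\partial_xF(u)+f(u)\bigr)dt+\sigma(u)\,dW,\qquad u(0)=u_0.
\end{equation}
Here $x\in\T=\R/\Z$, the unknown takes values in $\R^d$, and $W$ is a cylindrical Wiener process on $L^2(\T;\R^d)$. For $d=1$ the leading term is a general nonlinear diffusion $\partial_x(\Phi'(u)\partial_xu)$, and for $d\ge2$ cross diffusion is allowed. The case $d=1$, $\Phi(u)=u$ is the periodic version of the equation of \cite{BD}.

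Much less is known about the approximation of \eqref{eq:SPDE}. The strong error estimates available for monotone equations, see for instance \cite{GM,LZ}, concern regular solutions or trace class noise. To our knowledge, no weak rate has been published for a nonlinear $\Phi$ and space-time white noise. The difficulty is that the solution has spatial regularity just below $\frac12$, while the consistency error on $\Phi(u)$ is differentiated twice. The smoothing of the equation is used up by these two derivatives.

\medskip

Our main result is that the expected orders hold for \eqref{eq:SPDE} when $\sigma$ is elliptic. Let $X_N$ be the value at time $T=N\tau$ of the implicit Euler finite difference scheme. We prove that, for every $\kappa>0$,
\begin{equation}\label{eq:intro}
\bigl|\E\varphi\bigl(g(u(T))\bigr)-\E\varphi\bigl(g(X_N)\bigr)\bigr|\le C_\kappa\bigl(h+\sqrt\tau\bigr)^{1-\kappa},
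\end{equation}
where $g$ is a $C^2$ function acting pointwise and $\varphi$ is any $1$-Lipschitz function on $H^{-1/2}$. Up to a logarithm, we get the same rate for all \emph{bounded measurable} functions of finitely many Fourier coefficients. This is an SPDE counterpart of the rate of Bally and Talay \cite{BT}. Some restriction on the way a nonsmooth test function sees high frequencies is necessary: already for the linear equation, Lipschitz functions on $L^2$ only give the strong order, and bounded continuous functions on $L^2$ give no rate \cite{Br}.

\medskip

We do not differentiate the solution of the Kolmogorov equation. Instead, we construct a coupling of $u$ and the scheme for which the error itself has size almost $h+\sqrt\tau$ in $H^{-1/2}$. There are three ingredients.

The first is a H\"older estimate, with any exponent below $\frac12$, for the scheme. It is uniform in the step sizes and holds for systems. For the continuous scalar equation with additive noise, this regularity is due to Otto and Weber \cite{OW}. We subtract a stochastic convolution, as in \cite{DMH}, and use a comparison argument of Campanato type.

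The second is a rotation of the noise. After the rotation, the difference of the two stochastic integrals is controlled by a \emph{negative} Sobolev norm of the difference of the covariances. Han \cite{Han} uses this mechanism, with a Haar factorization and together with a Girsanov control, to prove uniqueness in law for the scalar stochastic heat equation with H\"older coefficient. Lemma~\ref{lem:rot} below is a matrix valued version with a different construction. In finite dimension, Euler schemes were coupled non-synchronously in \cite{AJK}. For semilinear equations with additive noise no rotation is needed, and the improvement of the rate in negative norms was found in \cite{GS}; see also \cite{DGK}.

The third is a stability estimate for the linearized operator $\partial_x^2(A\,\cdot)$ in $H^{-s}$, $s<\frac12$, at each fixed time. The coefficient $A$ is random and only H\"older continuous, and the constants given by the Gronwall lemma are too large to be integrated. We therefore damp the low frequencies by a control, which is removed afterwards by the Girsanov theorem. This is the generalized coupling technique of \cite{HMS,BKS}. For the total variation bound we add a Gaussian approximation near the final time, in the spirit of \cite{FP,DR}.

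\medskip

Our results do not contain the weak convergence theorem of \cite{BD}. That theorem allows degenerate $\sigma$ and general smooth test functions on $L^p$, whereas ellipticity is essential here. Degenerate $\Phi$ or $\sigma$, and estimates which are uniform in time, are not addressed.

Sections~\ref{sec:setting} and~\ref{sec:coeff} introduce the notation and the assumptions. The results are stated in Section~\ref{sec:results}. The H\"older estimate is proved in Section~\ref{sec:proof_reg} and the error estimates in Section~\ref{sec:proof_num}.

\section{Setting}\label{sec:setting}

The final time $T$ is fixed. The constants $c,C>0$ may depend on $T$, on the coefficients, on $u_0$ and on fixed exponents. They never depend on $h$, on $\tau$, or on the parameter $K$ below. The total variation distance is $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$.

\subsection{Functional spaces}

Let $H=L^2(\T;\R^d)$, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. Functions on $\T$ are identified with periodic functions on $\R$. We write $[v]_\alpha$ for the H\"older seminorm and $\|v\|_{C^\alpha}=\|v\|_\infty+[v]_\alpha$. Frequencies $k$ belong to $2\pi\Z$, and $\hat v(k)=\int_\T v(x)e^{-ikx}dx$. The projection on the frequencies $|k|\le L$ is denoted by $P_L$. For $\gamma\ge0$ and $K\ge1$, set
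\[
|v|_{\gamma,K}^2=\sum_k(k^2+K^2)^{-\gamma}|\hat v(k)|^2,
\]
with inner product $\langle\cdot,\cdot\rangle_{\gamma,K}$. The norm of $H^{-\gamma}$ is $|\cdot|_{\gamma,1}$. These norms are nonincreasing in $\gamma$ and in $K$, and $|v|_{\gamma,1}\le K^\gamma|v|_{\gamma,K}$. The Hilbert--Schmidt norm of an operator from $H$, or from a subspace of $H$, into $(H^{-\gamma},|\cdot|_{\gamma,K})$ is denoted by $\|\cdot\|_{{\rm HS}(\gamma,K)}$.

\subsection{Discrete objects}

Let $J,N\ge1$ be integers, and set
\[
h=1/J,\qquad \tau=T/N,\qquad t_n=n\tau,\qquad \rho=h+\sqrt\tau.
\]
Let $V_h\subset H$ be the space of functions which are constant on each cell $[jh,(j+1)h)$, and let $\Pi$ be the orthogonal projection on $V_h$. We use the same notation for matrix valued functions. The Poincar\'e inequality gives $|(I-\Pi)v|\le h|\partial_xv|$. By interpolation and duality,
\begin{equation}\label{eq:Pi}
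|(I-\Pi)v|_{s,1}\le Ch^s|(I-\Pi)v|\le Ch^{s+\alpha}[v]_\alpha,\qquad s,\alpha\in(0,1).
\end{equation}
Set $D^\pm v=\pm h^{-1}(v(\cdot\pm h)-v)$ and $\Delta_h=D^+D^-$. For $v\in V_h$ and $x<y$,
\begin{equation}\label{eq:sob}
|v(x)-v(y)|\le(y-x+h)^{1/2}\,\|D^+v\|_{L^2(x-h,y+h)}.
\end{equation}

For $k\in\Lambda_h=2\pi\Z\cap(-\pi/h,\pi/h]$, let $\chi_k$ be equal to $e^{ikjh}$ on $[jh,(j+1)h)$. These functions form an orthonormal basis of the scalar, complexified version of $V_h$. They satisfy $\Delta_h\chi_k=-\mu_k\chi_k$, with $\mu_k=4h^{-2}\sin^2(kh/2)\in[4k^2/\pi^2,k^2]$. Moreover
\begin{equation}\label{eq:chi}
\operatorname{supp}\hat\chi_k\subset k+2\pi J\Z,\qquad |\hat\chi_k(k)|=\Bigl|\frac{\sin(kh/2)}{kh/2}\Bigr|\ge\frac2\pi .
\end{equation}

\section{Assumptions and properties of coefficients}\label{sec:coeff}

\subsection{The equation and the scheme}

The following assumption is in force throughout. We write $a=\sigma\sigma^{\top}$.

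\begin{hyp}\label{hyp}
The maps $\Phi,F,f:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are of class $C^1$, with bounded and Lipschitz continuous derivatives. The maps $F$, $f$ and $\sigma$ are bounded. There is $\lambda>0$ such that
\[
D\Phi(z)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad a(z)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad z,\xi\in\R^d.
\]
The initial condition $u_0\in C^{1/2}(\T;\R^d)$ is deterministic.
\end{hyp}

We call a measurable matrix field $A$ \emph{elliptic} if $A(x)\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A(x)|\le\|D\Phi\|_\infty$ for all $x,\xi$. Averages of values of $D\Phi$ are elliptic. In particular $\Phi(v)-\Phi(w)=A(v-w)$ with $A$ elliptic.

For $v,w\in H$ and $e=v-w$ we have
\[
\langle\partial_x^2(\Phi(v)-\Phi(w)),e\rangle_{1,K}\le-\lambda|e|^2+CK|e||e|_{1,K},\qquad
\|\sigma(v)-\sigma(w)\|^2_{{\rm HS}(1,K)}\le CK^{-1}|e|^2,
\]
and the terms in $F$ and $f$ contribute at most $C|e||e|_{1,K}$. For $K$ large, \eqref{eq:SPDE} is therefore monotone and coercive in the triple $L^2\subset H^{-1}\subset H^{-2}$. By the theorem of Krylov and Rozovskii \cite[Chapter~4]{LR}, it has a pathwise unique adapted solution $u\in L^2(\Omega\times(0,T);H)$ with continuous paths in $H^{-1}$. The solution is unique in law by the Yamada--Watanabe theorem \cite[Appendix~E]{LR}. We denote the filtration by $(\mathcal F_t)$.

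The scheme takes values in $V_h$. It is defined by $X_0=\Pi u_0$ and
\begin{equation}\label{eq:scheme}
X_{n+1}=X_n+\tau\Delta_h\Phi(X_{n+1})+\tau D^+F(X_n)+\tau f(X_n)+\sigma(X_n)\Pi\Delta W_n,
\end{equation}
where $\Delta W_n=W(t_{n+1})-W(t_n)$. To see that it is well defined, let $y=v-\tau\Delta_h\Phi(v)$ and $y'=v'-\tau\Delta_h\Phi(v')$. Taking the inner product of $y-y'$ with $\Phi(v)-\Phi(v')$ gives $\lambda|v-v'|\le\|D\Phi\|_\infty|y-y'|$. Thus $v\mapsto y$ is injective, has invertible derivative and has closed range. It is a $C^1$ diffeomorphism of $V_h$, and its inverse $\mathcal R$ is Lipschitz continuous for $|\cdot|$, uniformly in $h$ and $\tau$.

\subsection{Useful inequalities}\label{sec:useful}

In this section $0<s<\alpha<\frac12$. Let $\Psi_K$ be the Fourier multiplier with symbol $\psi_K(k)=|k|(k^2+K^2)^{-(1+s)/2}$. Then
\[
|\Psi_Kv|\le|v|_{s,K},\qquad \langle\partial_x^2v,w\rangle_{1+s,K}=-\langle\Psi_Kv,\Psi_Kw\rangle.
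\]
The first lemma consists of a classical product estimate and a G\aa rding inequality. We prove it because the dependence on $K$ matters.

\begin{lemma}\label{lem:prod}
Let $B\in C^\alpha$ be a matrix field, $v\in H$ and $K\ge1$. Then
\begin{equation}\label{eq:prod}
|Bv|_{s,K}\le C\bigl(\|B\|_\infty+K^{-\alpha}[B]_\alpha\bigr)|v|_{s,K}.
\end{equation}
If $A\in C^\alpha$ is elliptic, then
\begin{equation}\label{eq:garding}
\langle\partial_x^2(Av),v\rangle_{1+s,K}\le-\lambda|\Psi_Kv|^2+CK^{-\alpha/3}\|A\|_{C^\alpha}|v|_{s,K}^2.
\end{equation}
\end{lemma}

\begin{proof}
By the Parseval identity, the square of the norm dual to $|\cdot|_{s,K}$ is equivalent, uniformly in $K$, to
\[
K^{2s}|w|^2+\int_{|y|\le1/K}|w(\cdot+y)-w|^2\,|y|^{-1-2s}dy .
\]
The increment of $B^\top w$ has norm at most $\|B\|_\infty|w(\cdot+y)-w|+[B]_\alpha|y|^\alpha|w|$. Since $\alpha>s$, \eqref{eq:prod} follows by duality.

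For \eqref{eq:garding}, it suffices to prove $|\Psi_K(Av)-A\Psi_Kv|\le CK^{-\alpha/3}\|A\|_{C^\alpha}|v|_{s,K}$. Write $A=A_1+A_2$, where $A_1$ is the Fej\'er mean of $A$ with frequencies $|l|\le K^{1/3}$. Then $\|A_2\|_\infty\le CK^{-\alpha/3}[A]_\alpha$ and $[A_2]_\alpha\le2[A]_\alpha$. By \eqref{eq:prod}, each of $\Psi_K(A_2v)$ and $A_2\Psi_Kv$ satisfies the required bound. For $|l|\le K$ we have $|\psi_K(k+l)-\psi_K(k)|\le C|l|K^{-1}(k^2+K^2)^{-s/2}$. Hence the commutator with $A_1$ is bounded by
\[
C\sum_{|l|\le K^{1/3}}|l|K^{-1}\|A\|_\infty|v|_{s,K}\le CK^{-1/3}\|A\|_\infty|v|_{s,K}.\qedhere
\]
\end{proof}

For $R\ge1$ and $r\in(0,1]$, we say that $v$ is \emph{$(R,r)$-regular} if
\[
\|v\|_\infty\le R\qquad\text{and}\qquad|v(x)-v(y)|\le R(|x-y|+r)^\alpha\quad\text{for all }x,y.
\]

\begin{lemma}\label{lem:lin}
Let $v$ and $w$ be $(R,r)$-regular.
\begin{enumerate}
\item[(i)] If $\mathcal M$ is a Fourier multiplier with symbol bounded by $\min(1,r|k|)$, then $|\mathcal Mv|_{s,1}\le CRr^{2s}$.
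\item[(ii)] Let $\Theta$ be a map whose derivative is bounded by $L$ and $L$-Lipschitz on the ball of radius $R$. There is a matrix field $B$, which is an average of values of $D\Theta$, such that
\[
\|B\|_{C^\alpha}\le CLR,\qquad|\Theta(v)-\Theta(w)-B(v-w)|_{s,1}\le CLR^2r^{2s}.
\]
In particular $|\Theta(v)-\Theta(w)|_{s,K}\le CLR|v-w|_{s,K}+CLR^2r^{2s}$ for all $K\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0<b\le1/r$. Averaging $|v(\cdot+y)-v|^2$ over $|y|\le2/b$ gives $\sum_{|k|\ge b}|\hat v(k)|^2\le CR^2b^{-2\alpha}$. We use this for $b=2^{-j}/r$, $j\ge0$. Since $\alpha+s<1$,
\[
|\mathcal Mv|_{s,1}^2\le CR^2\sum_{j\ge0}4^{-j}(2^{-j}/r)^{-2s-2\alpha}\le CR^2r^{2s+2\alpha}.
\]

(ii) Let $v^r$ be the convolution of $v$ with a smooth, compactly supported probability density at scale $r$. Then $\|v^r\|_\infty\le R$, $[v^r]_\alpha\le CR$ and $\|v-v^r\|_\infty\le CRr^\alpha$. By (i), $|v-v^r|_{s,1}\le CRr^{2s}$. The function $\Theta(v)-\Theta(v^r)-D\Theta(v^r)(v-v^r)$ is bounded by $CLR^2r^{2\alpha}$, so \eqref{eq:prod} gives $|\Theta(v)-\Theta(v^r)|_{s,1}\le CLR^2r^{2s}$. The same bounds hold for $w$. Take $B=\int_0^1D\Theta(w^r+\theta(v^r-w^r))d\theta$. Then
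\[
\Theta(v^r)-\Theta(w^r)=B(v-w)-B(v-v^r)+B(w-w^r),
\]
and the last two terms are bounded using \eqref{eq:prod}.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{Regularity estimates}

For a function $v$ on $[0,T]\times\T$, let $\|v\|_\alpha$ be its $\alpha$-H\"older norm for the distance $|x-x'|+|t-t'|^{1/2}$. For a sequence $v=(v_n)_{0\le n\le N}$ in $V_h$, set
\[
[v]_{\alpha,\rho}=\sup_{n,n',x,x'}\frac{|v_n(x)-v_{n'}(x')|}{(|x-x'|+|t_n-t_{n'}|^{1/2}+\rho)^\alpha},\qquad
\|v\|_{\alpha,\rho}=\max_n\|v_n\|_\infty+[v]_{\alpha,\rho}.
\]

\begin{theo}\label{theo:reg}
For every $\alpha\in(0,\frac12)$ and $p\in[1,\infty)$,
\[
\sup_{h,\tau}\E\|X\|_{\alpha,\rho}^p<\infty\qquad\text{and}\qquad\E\|u\|_\alpha^p<\infty.
\]
\end{theo}

\subsection{Weak convergence of numerical approximations}

\begin{theo}\label{theo:W}
Let $g\in C^2(\R^d;\R^m)$ have second derivatives of at most polynomial growth, and let $\kappa\in(0,1)$. There exists $C$ such that, for all $h,\tau$ and every $1$-Lipschitz function $\varphi:H^{-1/2}(\T;\R^m)\to\R$,
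\[
\bigl|\E\varphi\bigl(g(u(T))\bigr)-\E\varphi\bigl(g(X_N)\bigr)\bigr|\le C\bigl(h+\sqrt\tau\bigr)^{1-\kappa}.
\]
\end{theo}

For $g(z)=z$, this bounds the Wasserstein distance between the laws of $u(T)$ and $X_N$ on $H^{-1/2}$. The theorem also applies to every Lipschitz function of finitely many integrals $\int_\T g_i(u(T,x))\psi_i(x)dx$ with $\psi_i\in H^{1/2}$. This includes the functionals $\int\phi(u(T,x))dx$, which are the examples of test functions given in \cite{BD}.

\begin{theo}\label{theo:TV}
Let $M\ge1$ and $\kappa\in(0,1)$. There exists $C$ such that, for all $h,\tau$,
\[
\TV\bigl(\Law(P_Mu(T)),\Law(P_MX_N)\bigr)\le C\bigl(h+\sqrt\tau\bigr)^{1-\kappa}(1+\log N)^{1/2}.
\]
\end{theo}

The logarithm can be absorbed in the power as soon as $\tau$ is larger than some fixed power of $h$.

\begin{rem}
Neither order in Theorem~\ref{theo:W} can be increased. Take $d=1$, $\Phi(z)=z$, $\sigma=1$ and $F=f=u_0=0$.

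For the order in time, take $g(z)=z^2$ and let $\varphi$ be the spatial mean. Since $(1+\tau k^2)^{-2N}\ge e^{-2k^2T}$,
\[
\lim_{h\to0}\bigl(\E|u(T)|^2-\E|X_N|^2\bigr)=\sum_{k\ne0}\Bigl(\frac{1-e^{-2k^2T}}{2k^2}-\frac{1-(1+\tau k^2)^{-2N}}{k^2(2+\tau k^2)}\Bigr)\ge\sum_{k\neq0}\frac{c\tau}{2+\tau k^2}\ge c\sqrt\tau.
\]

For the order in space, take $g(z)=z$ and let $\varphi$ be the distance to $V_h$ in $H^{-1/2}$, so that $\varphi(X_N)=0$. For $v\in V_h$, the sequence $k\hat v(k)$ has period $2\pi J$. For $\pi J<k\le2\pi J$ and $k'=k+2\pi J$, set $\zeta_k=\hat u(T,k')-\frac k{k'}\hat u(T,k)$. Then $\varphi(u(T))^2\ge ch\sum_k|\zeta_k|^2\ge ch^2(\sum_k|\zeta_k|)^2$. The $\zeta_k$ are centered Gaussian variables with variance at least $ch^2$, so $\E\varphi(u(T))\ge ch$.
\end{rem}

\section{Proof of Theorem~\ref{theo:reg}}\label{sec:proof_reg}

Let $S=(I-\tau\Delta_h)^{-1}$. Define an auxiliary process by $Z_0=X_0$ and
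\[
Z_{n+1}=S\bigl(Z_n+\tau D^+F(X_n)+\tau f(X_n)+\sigma(X_n)\Pi\Delta W_n\bigr).
\]
With the notation $\partial_\tau v_n=(v_n-v_{n-1})/\tau$, we have
\begin{equation}\label{eq:XZ}
\partial_\tau(X-Z)_n=\Delta_h\bigl(\Phi(X_n)-Z_n\bigr),\qquad X_0=Z_0.
\end{equation}
The bound on $X$ is a consequence of the next two statements. The second one is deterministic.

\begin{lemma}\label{lem:Z}
For $\alpha\in(0,\frac12)$ and $p<\infty$, $\sup_{h,\tau}\E[Z]_{\alpha,\rho}^p<\infty$.
\end{lemma}

\begin{propo}\label{propo:det}
Let $\alpha\in(0,\frac12)$. If two sequences $X,Z$ in $V_h$ satisfy \eqref{eq:XZ}, then $[X]_{\alpha,\rho}\le C[Z]_{\alpha,\rho}$.
\end{propo}

\subsection{Control of the auxiliary process}

\begin{proof}[Proof of Lemma~\ref{lem:Z}]
The operator $S^n$ is the convolution with a centered probability measure on $h\Z$ of variance $2t_n$. Since $u_0\in C^{1/2}$, the sequence $(S^n\Pi u_0)_n$ has a bounded seminorm.

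It remains to treat $\tilde Z_n=Z_n-S^n\Pi u_0$. For $n\ge1$, the kernel of $S^n\Pi$ is
\[
G_n(x,y)=\sum_{k\in\Lambda_h}(1+\tau\mu_k)^{-n}\chi_k(x)\overline{\chi_k(y)},
\]
and $(1+\tau\mu_k)^{-n}\le(1+ct_nk^2)^{-1}$. Set $G_n=0$ for $n\le0$. Fix $\beta\in(\alpha,\frac12)$, points $x,x'\in h\Z$ and indices $n'\le n$. Let $r=|x-x'|+|t_n-t_{n'}|^{1/2}$, and $\Gamma_j=G_{n-j}(x,\cdot)-G_{n'-j}(x',\cdot)$ for $0\le j<n$.

If $j<n'$, put $t=t_{n'-j}$. The coefficients of $\Gamma_j$ are then bounded by $C(|k|r)^\beta(1+ctk^2)^{-1}$. If $j\ge n'$, put $t=t_{n-j}$. The coefficients are then bounded by $(1+ctk^2)^{-1}$, and $t\le r^2$. In both cases the Parseval identity gives
\[
|\Gamma_j|^2\le Cr^{2\beta}t^{-\frac12-\beta},\qquad|D^-\Gamma_j|^2\le Cr^{2\beta}t^{-\frac32-\beta}.
\]
As $\beta<\frac12$, it follows that $\tau\sum_j|\Gamma_j|^2\le Cr^{2\beta}$ and $\tau\sum_j(|\Gamma_j|+|D^-\Gamma_j|)\le Cr^\beta$. The coefficients $F,f,\sigma$ are bounded, so the Burkholder--Davis--Gundy inequality yields
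\[
\E|\tilde Z_n(x)-\tilde Z_{n'}(x')|^p\le C_pr^{p\beta},\qquad p\ge2.
\]
The bilinear interpolation of the grid values satisfies the same estimate at all pairs of points. We conclude by applying the Kolmogorov criterion to this interpolation.
\end{proof}

\subsection{A weighted energy estimate}

For $x_0\in\R$ and $\ell>0$, let $\omega(x)=e^{-|x-x_0|/\ell}$ and $|v|_\omega^2=\int_\R|v|^2\omega\,dx$.

\begin{lemma}\label{lem:energy}
There are constants $C_0,C$ with the following property. Let $\ell\ge C_0\rho$ and $0\le t_{n_1}-t_{n_0}\le\ell^2$. Assume that bounded functions $E_j,g_j$ and elliptic fields $A_j$ satisfy
\[
\partial_\tau E_j=D^+(A_jD^-E_j+g_j),\qquad n_0<j\le n_1 .
\]
Then
\[
\max_{n_0\le j\le n_1}|E_j|_\omega^2+\tau\sum_{n_0<j\le n_1}|D^-E_j|_\omega^2\le C|E_{n_0}|_\omega^2+C\tau\sum_{n_0<j\le n_1}|g_j|^2_\omega .
\]
\end{lemma}

\begin{proof}
Multiply the equation by $2\tau\omega E_j$ and integrate over $\R$. We have $D^-(\omega E_j)=\omega D^-E_j+(D^-\omega)E_j(\cdot-h)$. Since $h\le\ell$, we also have $|D^-\omega|\le C\omega/\ell$ and $\omega(\cdot\pm h)\le C\omega$. Summation by parts and the Young inequality give
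\[
|E_j|_\omega^2-|E_{j-1}|_\omega^2+\lambda\tau|D^-E_j|^2_\omega\le C\tau|g_j|_\omega^2+C\tau\ell^{-2}|E_j|_\omega^2 .
\]
Choose $C_0$ so that $C\tau\ell^{-2}\le\frac12$, and apply the discrete Gronwall lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{propo:det}}

We write $[\cdot]$ for $[\cdot]_{\alpha,\rho}$. Both $[X]$ and $[Z]$ are finite. Let $0<\theta\le\min(\frac14,C_0^{-1})$, to be chosen at the end. Constants which depend on $\theta$ are denoted by $C_\theta$. Fix $n'\le n$ and $x_0,x'\in\R$, and set
\[
r=|x_0-x'|+|t_n-t_{n'}|^{1/2}+\rho,\qquad\ell=r/\theta .
\]
Then $\tau\le\ell^2/16$ and $t_n-t_{n'}\le\ell^2/16$, and $\omega\ge e^{-1}$ on $[x_0-4r,x_0+4r]$. We shall prove
\begin{equation}\label{eq:absorb}
|X_n(x_0)-X_{n'}(x')|\le\Bigl(C\bigl(\theta^\alpha+\theta^{\frac12-\alpha}\bigr)[X]+C_\theta[Z]\Bigr)r^\alpha .
\end{equation}
The proposition follows by taking the supremum and choosing $\theta$ small.

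\subsubsection*{Comparison with a solution without noise}
We define $n_0$, and sequences $U_j,\zeta_j$ for $n_0\le j\le n$, as follows.
\begin{itemize}
\item If $t_n\ge\ell^2$, let $n_0=n-\lfloor\ell^2/\tau\rfloor$, $U_{n_0}=X_{n_0}$, $U_j=\mathcal R(U_{j-1})$ and $\zeta_j=Z_j-Z_{n_0}$.
\item If $t_n<\ell^2$, let $n_0=0$, let $U_j$ be the constant $Z_0(x_0)$, and let $\zeta_j=Z_j-Z_0(x_0)$.
\end{itemize}
In both cases $n_0\le n'$ and $\partial_\tau U_j=\Delta_h\Phi(U_j)$. The sequence $w_j=X_j-U_j-\zeta_j$ vanishes for $j=n_0$. By \eqref{eq:XZ}, $\partial_\tau w_j=\Delta_hG_j$, where
\[
G_j=\Phi(X_j)-\Phi(U_j)-Z_j+Z_{n_0}(x_0)=A_jw_j+g_j,\qquad g_j=A_j\zeta_j-Z_j+Z_{n_0}(x_0),
\]
and $A_j$ is elliptic. Note that
\begin{equation}\label{eq:zeta}
|\zeta_j(x)|+|g_j(x)|\le C[Z](\ell+|x-x_0|)^\alpha .
\end{equation}
Let $E_j=\tau\sum_{n_0<i\le j}D^+G_i$. Then $w_j=D^-E_j$ and $\partial_\tau E_j=D^+(A_jD^-E_j+g_j)$. Lemma~\ref{lem:energy} gives
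\begin{equation}\label{eq:E}
\max_j|E_j|_\omega^2+\tau\sum_{j>n_0}|G_j|_\omega^2\le C[Z]^2\ell^{3+2\alpha}\le C_\theta[Z]^2r^{3+2\alpha}.
\end{equation}

\subsubsection*{Control of $X-U$}
Let $(j,x)$ be $(n,x_0)$ or $(n',x')$. We claim that there is a probability measure $\pi$ on $[x-r,x+r]$ such that
\begin{equation}\label{eq:XU}
\Bigl|X_j(x)-\int U_j\,d\pi\Bigr|\le\bigl(C\theta^\alpha[X]+C_\theta[Z]\bigr)r^\alpha .
\end{equation}

Assume first that $\theta r\ge\rho$. Let $\pi$ have as density the hat function $\psi$ supported in $[x-\theta r,x+\theta r]$. Then $|X_j(x)-\int X_jd\pi|\le[X](2\theta r)^\alpha$. Since $\|D^+\psi\|_{L^2(\R)}\le C(\theta r)^{-3/2}$, \eqref{eq:E} gives
\[
\Bigl|\int w_j\,d\pi\Bigr|=\Bigl|\int E_j\,D^+\psi\,dx\Bigr|\le C_\theta[Z]r^\alpha.
\]
Together with \eqref{eq:zeta}, this proves \eqref{eq:XU}.

Assume now that $\theta r<\rho$. We take the Dirac mass at $x$, and it suffices to show that $|w_j(x)|\le C_\theta[Z]r^\alpha$ when $j>n_0$. If $h\ge\sqrt\tau$, then $h\ge\theta r/2$. Since $E_j\in V_h$, we have $|w_j(x)|\le Ch^{-3/2}|E_j|_\omega$, and \eqref{eq:E} concludes. If $h<\sqrt\tau$, then $\sqrt\tau\ge\theta r/2$. From \eqref{eq:E} and $D^+G_j=\partial_\tau E_j$ we get
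\[
|G_j|_\omega\le C_\theta[Z]r^{\alpha+\frac12},\qquad|D^+G_j|_\omega\le C_\theta[Z]r^{\alpha-\frac12}.
\]
By \eqref{eq:sob}, $|G_j(x)|\le Cr^{-1/2}|G_j|_\omega+Cr^{1/2}|D^+G_j|_\omega\le C_\theta[Z]r^\alpha$. Finally $\lambda|w_j(x)|\le|G_j(x)|+|g_j(x)|$, and \eqref{eq:XU} is proved.

\subsubsection*{Control of $U$}
To deduce \eqref{eq:absorb} from \eqref{eq:XU}, it remains to show that
\begin{equation}\label{eq:U}
|U_n(y)-U_{n'}(y')|\le C[X]\ell^{\alpha-\frac12}r^{\frac12}=C\theta^{\frac12-\alpha}[X]r^\alpha,\qquad y,y'\in[x_0-2r,x_0+2r].
\end{equation}
We may assume $t_n\ge\ell^2$, since otherwise $U$ is constant. The function $D^-\Phi(U_j)$ is the product of an elliptic field and $D^-U_j$. So Lemma~\ref{lem:energy} applies to $U_j-X_{n_0}(x_0)$ and gives
\[
\tau\sum_{n_0<j\le n}|D^-U_j|_\omega^2\le C[X]^2\ell^{1+2\alpha}.
\]
Let $q_j=D^+\Phi(U_j)$. As $t_{n'}-t_{n_0}\ge\frac78\ell^2$, there is $j_1\in(n_0,n']$ with $|q_{j_1}|_\omega\le C[X]\ell^{\alpha-\frac12}$. Next, $\partial_\tau U_j=D^-q_j$, and hence $\partial_\tau q_j=D^+(A_j'D^-q_j)$ with $A_j'$ elliptic. A further application of Lemma~\ref{lem:energy} yields
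\[
\lambda|D^+U_j|_\omega\le|q_j|_\omega\le C[X]\ell^{\alpha-\frac12},\qquad n'\le j\le n.
\]
By \eqref{eq:sob}, the oscillations of $U_n$ and of $U_{n'}$ on $[x_0-2r,x_0+2r]$ are bounded by the right-hand side of \eqref{eq:U}. If $\psi$ is the hat function of integral one supported in $[x_0-r,x_0+r]$, then
\[
\Bigl|\int(U_n-U_{n'})\psi\,dx\Bigr|\le\tau\sum_{n'<j\le n}\Bigl|\int q_j\,D^+\psi\,dx\Bigr|\le Cr^2r^{-\frac32}[X]\ell^{\alpha-\frac12}.
\]
This proves \eqref{eq:U}, and the proposition.\qed

\subsection{Conclusion of the proof}

Since $\|X_n\|_\infty\le\|u_0\|_\infty+C[X]_{\alpha,\rho}$, the bound on $X$ follows from Lemma~\ref{lem:Z} and Proposition~\ref{propo:det}.

The bound on $u$ follows by compactness. Extend $X$ to a piecewise constant function of $t\in\R$, constant outside $[0,T]$. Mollify it at scale $\rho$ in space and $\rho^2$ in time. The result $X^\rho$ satisfies $\|X^\rho\|_\alpha\le C\|X\|_{\alpha,\rho}$ and $\|X-X^\rho\|_\infty\le C\rho^\alpha\|X\|_{\alpha,\rho}$. Hence the laws of $X^\rho$ are tight in $C([0,T]\times\T;\R^d)$. For smooth $\psi$,
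\[
\langle X_n-X_0,\psi\rangle-\tau\sum_{j<n}\Bigl(\langle\Phi(X_{j+1}),\Delta_h\psi\rangle-\langle F(X_j),D^-\psi\rangle+\langle f(X_j),\psi\rangle\Bigr)
\]
is a martingale with bracket $\tau\sum_{j<n}\langle a(X_j)\Pi\psi,\Pi\psi\rangle$. By uniform convergence and the moment bounds, these properties pass to the limit as $\rho\to0$. Every limit point therefore solves the martingale problem of \eqref{eq:SPDE}. By the martingale representation theorem and uniqueness in law, it is the law of $u$. The Fatou lemma gives $\E\|u\|_\alpha^p<\infty$.\qed

\section{Proofs of Theorems~\ref{theo:W} and~\ref{theo:TV}}\label{sec:proof_num}

\subsection{Formal arguments}

This subsection only motivates the construction and is not used in the proofs. The error $u-X$ necessarily contains oscillations of amplitude $\rho^{1/2}$ at wavelength $\rho$. Their size is $\rho^{1/2}$ in $L^2$, but only $\rho$ in $H^{-1/2}$. By Lemmas~\ref{lem:prod} and~\ref{lem:lin}, the nonlinear drift is compatible with the smaller norm.

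The noise is not. If the two equations are driven by the same $W$, the Hilbert--Schmidt norm of $\sigma(u)-\sigma(X)$ into any $H^{-\gamma}$, $\gamma>\frac12$, is a multiple of its $L^2$ norm. However, the laws only depend on the covariances. The operator $a(u)-a(X)$ is symmetric, so it is determined by those Fourier entries whose output frequency is at least the input frequency. In a negative norm, these are the entries with the smaller weight. We choose square roots of the covariances whose difference only involves these entries.

\subsection{Auxiliary results}

Let $0<s<\alpha<\frac12$.

\begin{lemma}\label{lem:rot}
Let $a_0,a_1$ be symmetric matrix fields, constant on each cell, with $a_0,a_1\ge\lambda I$. We view them as multiplication operators on $V_h$. Let $\Sigma_0:H\to V_h$ satisfy $\Sigma_0\Sigma_0^\star=a_0$. There is $\Sigma_1:H\to V_h$, depending continuously on $(\Sigma_0,a_0,a_1)$, such that $\Sigma_1\Sigma_1^\star=a_1$ and
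\[
\|\Sigma_1-\Sigma_0\|_{{\rm HS}(1+s,K)}^2\le CK^{-1}|a_1-a_0|_{s,K}^2\qquad\text{for all }K\ge1.
\]
\end{lemma}

\begin{proof}
Let $b=a_1-a_0$. In the basis $(\chi_k)_{k\in\Lambda_h}$, multiplication by $b$ has the $d\times d$ blocks $b_{kl}=\int b\,\overline{\chi_q}\,dx$, where $q\in\Lambda_h$ is congruent to $k-l$ modulo $2\pi J$. By \eqref{eq:chi}, $|b_{kl}|\le\frac\pi2|\hat b(q)|$. Let $\mathcal L$ be the operator with blocks $b_{kl}$ if $|k|>|l|$, $\frac12b_{kl}$ if $|k|=|l|$, and $0$ otherwise. It commutes with complex conjugation, so it acts on $V_h$. Moreover $\mathcal L+\mathcal L^\star=b$.

By \eqref{eq:chi}, the $\chi_k$ are orthogonal for $\langle\cdot,\cdot\rangle_{1+s,K}$, and $|\chi_k|^2_{1+s,K}\le(k^2+K^2)^{-1-s}$. If $|k|\ge|l|$, then $|q|\le|k-l|\le2|k|$. Therefore
\[
\|\mathcal L\|^2_{{\rm HS}(1+s,K)}\le C\sum_q|\hat b(q)|^2\sum_{|k|\ge|q|/2}(k^2+K^2)^{-1-s}\le C\sum_q|\hat b(q)|^2(q^2+K^2)^{-\frac12-s}\le CK^{-1}|b|^2_{s,K}.
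\]
For $\theta\in[0,1]$, set $a_\theta=a_0+\theta b$, and solve the linear equation
\[
\frac d{d\theta}\Sigma_\theta=\mathcal La_\theta^{-1}\Sigma_\theta
\]
starting from $\Sigma_0$. Both $\Sigma_\theta\Sigma_\theta^\star$ and $a_\theta$ solve $Q'=\mathcal La_\theta^{-1}Q+Qa_\theta^{-1}\mathcal L^\star$ with initial value $a_0$. Hence they are equal. Consequently $a_\theta^{-1}\Sigma_\theta$ has operator norm at most $\lambda^{-1/2}$, and $\|\Sigma_1-\Sigma_0\|_{{\rm HS}(1+s,K)}\le\lambda^{-1/2}\|\mathcal L\|_{{\rm HS}(1+s,K)}$.
\end{proof}

\begin{lemma}\label{lem:time}
For $\Theta\in\{\Phi,F,f,a\}$ and $t,t'\in[0,T]$, $\ \E|\Theta(u(t))-\Theta(u(t'))|_{s,1}^2\le C|t-t'|^{2s}$.
\end{lemma}

\begin{proof}
We may assume that $r=|t-t'|^{1/2}\in(0,1]$. At each time, $u$ is $(R_u,r)$-regular, where $R_u=1+\|u\|_\alpha$ has all moments. By Lemma~\ref{lem:lin}(i), the $H^{-s}$ norms of $(I-P_{1/r})u$ and of $r^2P_{1/r}\partial_x^2\Phi(u)$ are at most $CR_ur^{2s}$. Also $r^2|P_{1/r}(\partial_xF(u)+f(u))|\le Cr$, and $\|P_{1/r}\sigma(u)\|_{{\rm HS}(s,1)}^2\le Cr^{2s-1}$. Apply $P_{1/r}$ to \eqref{eq:SPDE} between $t'$ and $t$, and use the Burkholder--Davis--Gundy inequality. We get $\E|u(t)-u(t')|_{s,1}^4\le Cr^{8s}$. Lemma~\ref{lem:lin}(ii) and the Cauchy--Schwarz inequality conclude.
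\end{proof}

\subsection{Construction of the coupling}

Fix $\varepsilon\in(0,\frac1{100})$ and $M\ge1$, and set
\[
s=\tfrac12-\varepsilon,\qquad\alpha=\tfrac12-\tfrac\varepsilon2,\qquad\delta=\rho^{2s},\qquad R=\rho^{-\varepsilon},\qquad K_0=R^{32},\qquad P=P_{1/\rho}.
\]
From now on constants may depend on $\varepsilon$ and $M$. We write $A\lesssim B$ if $A\le CR^\nu B$ for some exponent $\nu$ which does \emph{not} depend on $\varepsilon$. By Theorem~\ref{theo:reg}, it suffices to prove the two theorems for small $\rho$. In particular we assume $M\le K_0\le1/\rho$ and $\tau K_0^2\le\frac14$.

Let $\iota=0$ in the proof of Theorem~\ref{theo:W}, and $\iota=1$ in the proof of Theorem~\ref{theo:TV}. Define
\[
\gamma_n=K_0^2P_{K_0}+\iota\,b_n^{-1}P_M,\qquad b_n=T-t_n+4\tau .
\]
The symbol of $\tau\gamma_n$ takes values in $[0,\frac12]$. Define also $\mathcal I:PH\to V_h$ by $\mathcal Ie^{ikx}=\chi_k/\hat\chi_k(k)$. Since $1/\rho\le1/h$, \eqref{eq:chi} gives $P\mathcal Iv=v$ and $|\mathcal Iv|\le2|v|$.

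We construct an adapted sequence $(Y_n)$ in $V_h$, starting from $Y_0=\Pi u_0$. Given $Y_0,\dots,Y_n$, set
\[
e_n=P\bigl(u(t_n)-Y_n\bigr),\qquad\Omega_n=\bigl\{u(t_j)\text{ and }Y_j\text{ are }(R,\rho)\text{-regular for all }j\le n\bigr\}\in\mathcal F_{t_n}.
\]
For $t\in(t_n,t_{n+1}]$, apply Lemma~\ref{lem:rot} with $\Sigma_0=\Pi\circ\sigma(u(t))$, $a_0=\Pi\bigl(a(u(t))\bigr)$ and $a_1=a(Y_n)$. Denote the resulting operator by $\Sigma(t)$. It is predictable and bounded. Define $Y_{n+1}$ by
\begin{equation}\label{eq:Y}
Y_{n+1}=Y_n+\tau\Delta_h\Phi(Y_{n+1})+\tau D^+F(Y_n)+\tau f(Y_n)+\tau\one_{\Omega_n}\mathcal I\gamma_ne_n+\int_{t_n}^{t_{n+1}}\Sigma(t)\,dW(t).
\end{equation}

\begin{propo}\label{propo:coupling}
For $\rho$ small enough and $0\le n\le N$,
\begin{gather}
\E\bigl[\one_{\Omega_n}|u(t_n)-Y_n|_{s,1}^2\bigr]\lesssim\delta^2,\label{eq:c1}\\
\TV\bigl(\Law(Y),\Law(X)\bigr)+\PP(\Omega_N^c)\lesssim\delta\,(1+\iota\log N)^{1/2},\label{eq:c2}
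\end{gather}
where the laws are those of the whole sequences. If $\iota=1$, then in addition
\begin{equation}\label{eq:c3}
\E\bigl[\one_{\Omega_n}|P_M(u(t_n)-Y_n)|^2\bigr]\lesssim\delta^2b_n .
\end{equation}
\end{propo}

The proof occupies Sections~\ref{sec:decomp} to~\ref{sec:cost}. The main quantity to be estimated is
\[
\mathcal E=\max_{0\le n\le N}\E\bigl[\one_{\Omega_n}|e_n|^2_{s,K_0}\bigr]<\infty .
\]

\subsection{Decomposition of the error}\label{sec:decomp}

Write $\Delta_h=\partial_x^2\mathcal M_2$ and $D^+=\partial_x\mathcal M_1$, where $\mathcal M_2$ and $\mathcal M_1$ have the symbols $\bigl(\frac{\sin(kh/2)}{kh/2}\bigr)^2$ and $\frac{e^{ikh}-1}{ikh}$. The symbols of $I-\mathcal M_1$, $I-\mathcal M_2$ and $I-P$ are bounded by $C\min(1,\rho|k|)$, so Lemma~\ref{lem:lin}(i) applies to them. In particular
\begin{equation}\label{eq:high}
|u(t_n)-Y_n-e_n|_{s,1}\le CR\delta\qquad\text{on }\Omega_n.
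\end{equation}

On $\Omega_{n+1}$, let $A_n$ be the field given by Lemma~\ref{lem:lin}(ii) for $\Theta=\Phi$, $v=u(t_{n+1})$ and $w=Y_{n+1}$. It is elliptic, and $\|A_n\|_{C^\alpha}\le CR$. Subtracting \eqref{eq:Y} from \eqref{eq:SPDE}, we obtain on $\Omega_{n+1}$
\begin{equation}\label{eq:error}
e_{n+1}=(I-\tau\gamma_n)e_n+m_n+\tau P\bigl(\partial_x^2(A_ne_{n+1})+\partial_x^2r_n+\partial_xp_n+q_n\bigr),
\end{equation}
where, with the notation $\overline\Theta_n=\tau^{-1}\int_{t_n}^{t_{n+1}}\Theta(u(t))dt$,
\begin{gather*}
r_n=\overline\Phi_n-\mathcal M_2\Phi(Y_{n+1})-A_ne_{n+1},\qquad p_n=\overline F_n-\mathcal M_1F(Y_n),\qquad q_n=\overline f_n-f(Y_n),\\
m_n=\int_{t_n}^{t_{n+1}}P\bigl(\sigma(u(t))-\Sigma(t)\bigr)dW(t).
\end{gather*}

\subsubsection*{Control of $r_n$, $p_n$ and $q_n$}
Let
\[
\xi_n=|\overline\Phi_n-\Phi(u(t_{n+1}))|_{s,1}+|\overline F_n-F(u(t_n))|_{s,1}+|\overline f_n-f(u(t_n))|_{s,1}.
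\]
By Lemma~\ref{lem:time}, $\E\xi_n^2\le C\tau^{2s}\le C\delta^2$. On $\Omega_{n+1}$, the functions $\Phi(Y_{n+1})$ and $F(Y_n)$ are $(CR,\rho)$-regular. So replacing $\mathcal M_1$ and $\mathcal M_2$ by the identity costs at most $CR\delta$ in $H^{-s}$. Lemma~\ref{lem:lin}(ii), \eqref{eq:prod} and \eqref{eq:high} then give, on $\Omega_{n+1}$,
\begin{equation}\label{eq:rpq}
|r_n|_{s,1}\le CR^2\delta+\xi_n,\qquad|p_n|_{s,K_0}+|q_n|_{s,K_0}\le CR|e_n|_{s,K_0}+CR^2\delta+\xi_n .
\end{equation}

\subsubsection*{Control of $m_n$}
Write $\sigma(u)-\Sigma=(I-\Pi)\circ\sigma(u)+(\Pi\circ\sigma(u)-\Sigma)$. Since $|(I-\Pi)e^{ikx}|\le h|k|$ and $\sigma$ is bounded,
\[
\|P(I-\Pi)\circ\sigma(u(t))\|_{{\rm HS}(1+s,K_0)}^2\le C\sum_{|k|\le1/\rho}(k^2+1)^{-1-s}h^2k^2\le C\rho^{1+2s}\le C\delta^2 .
\]
By Lemma~\ref{lem:rot}, the squared norm of the second part is at most $CK_0^{-1}|\Pi(a(u(t)))-a(Y_n)|_{s,K_0}^2$. We split the function inside the norm as
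\[
(\Pi-I)a(u(t))+\bigl(a(u(t))-a(u(t_n))\bigr)+\bigl(a(u(t_n))-a(Y_n)\bigr).
\]
The three terms are bounded by \eqref{eq:Pi} and Theorem~\ref{theo:reg}, by Lemma~\ref{lem:time}, and by Lemma~\ref{lem:lin}(ii) and \eqref{eq:high}, respectively. The It\^o isometry gives
\begin{equation}\label{eq:m}
\E\bigl[\one_{\Omega_n}|m_n|^2_{1+s,K_0}\bigr]\le C\tau\bigl(R^2K_0^{-1}\mathcal E+R^4\delta^2\bigr).
\end{equation}

\subsection{Control of $\mathcal E$}

A single energy estimate would control the $H^{-s}$ norm only after integration in time. To control it at each time, we use one estimate for each dyadic frequency.

Fix $K\ge K_0$, and write $\|\cdot\|=|\cdot|_{1+s,K}$ and $v_n=(I-\tau\gamma_n)e_n+m_n$. Take the inner product of \eqref{eq:error} with $2e_{n+1}$, and use $2\langle e_{n+1}-v_n,e_{n+1}\rangle_{1+s,K}\ge\|e_{n+1}\|^2-\|v_n\|^2$. For the term containing $A_n$ we use \eqref{eq:garding}, noting that $RK_0^{-\alpha/3}\le R^{-3}$. For the other terms,
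\[
|\langle\partial_x^2r_n,e\rangle_{1+s,K}|\le|r_n|_{s,1}|\Psi_Ke|,\qquad|\langle\partial_xp_n+q_n,e\rangle_{1+s,K}|\le K_0^{-1}\bigl(|p_n|_{s,K_0}+|q_n|_{s,K_0}\bigr)|e|_{s,K_0}.
\]
With \eqref{eq:rpq} and the Young inequality, we get on $\Omega_{n+1}$
\begin{equation}\label{eq:step}
\|e_{n+1}\|^2+\lambda\tau|\Psi_Ke_{n+1}|^2\le\|v_n\|^2+C\tau\Bigl(R^{-3}|e_{n+1}|^2_{s,K_0}+R^{-3}|e_n|^2_{s,K_0}+R^4\delta^2+\xi_n^2\Bigr).
\end{equation}

Introduce $Q(e)=\|e\|^2-\tau K_0^2\|P_{K_0}e\|^2$ and $y_n=\E[\one_{\Omega_n}Q(e_n)]$. We have $\frac12\|e\|^2\le Q(e)\le\|e\|^2$ and $\|(I-\tau\gamma_n)e\|^2\le Q(e)$. Since $\Omega_{n+1}\subset\Omega_n\in\mathcal F_{t_n}$ and $\E[m_n|\mathcal F_{t_n}]=0$,
\[
\E\bigl[\one_{\Omega_{n+1}}\|v_n\|^2\bigr]\le\E\bigl[\one_{\Omega_n}\|v_n\|^2\bigr]\le y_n+\E\bigl[\one_{\Omega_n}|m_n|^2_{1+s,K_0}\bigr].
\]
Hence \eqref{eq:step} and \eqref{eq:m} imply
\begin{equation}\label{eq:y}
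y_{n+1}+\tau\,\E\Bigl[\one_{\Omega_{n+1}}\bigl(K_0^2\|P_{K_0}e_{n+1}\|^2+\lambda|\Psi_Ke_{n+1}|^2\bigr)\Bigr]\le y_n+C\tau\bigl(R^{-3}\mathcal E+R^4\delta^2\bigr).
\end{equation}

Next we claim that, for every $e\in H$,
\begin{equation}\label{eq:modes}
(K/R)^2\|e\|^2\le|\Psi_Ke|^2+K_0^2\|P_{K_0}e\|^2+2R^{-2-2s}|e|_{s,K_0}^2 .
\end{equation}
This is checked frequency by frequency. If $|k|\ge K/R$, the first term on the right suffices. If $|k|<K/R\le K_0$, the second one suffices. In the remaining case $k^2+K_0^2\le2(K/R)^2$, and so
\[
(K/R)^2(k^2+K^2)^{-1-s}\le R^{-2}K^{-2s}\le2R^{-2-2s}(k^2+K_0^2)^{-s}.
\]

Combining \eqref{eq:y} and \eqref{eq:modes}, and using $2s<1$, we obtain
\[
\bigl(1+c\tau K^2R^{-2}\bigr)y_{n+1}\le y_n+C\tau\bigl(R^{-2-2s}\mathcal E+R^4\delta^2\bigr).
\]
By \eqref{eq:Pi}, $K^2y_0\le|e_0|_{s,1}^2\le C\delta^2$. By induction on $n$, it follows that
\[
K^2\,\E\bigl[\one_{\Omega_n}|e_n|_{1+s,K}^2\bigr]\le2K^2y_n\le C\bigl(R^{-2s}\mathcal E+R^6\delta^2\bigr),
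\]
uniformly in $n$ and in $K\ge K_0$.

We sum this inequality over the values $K=2^jK_0\le1/\rho$, $j\ge0$. For each $|k|\le1/\rho$, one of these values has $K^2$ comparable to $k^2+K_0^2$. Therefore
\[
\mathcal E\le C\log(1/\rho)\bigl(R^{-2s}\mathcal E+R^6\delta^2\bigr).
\]
Since $R=\rho^{-\varepsilon}$, the first term can be absorbed when $\rho$ is small. We get $\mathcal E\le CR^7\delta^2$, and consequently
\begin{equation}\label{eq:Efinal}
\E\bigl[\one_{\Omega_n}\bigl(|e_n|_{s,1}^2+|P_{K_0}e_n|^2\bigr)\bigr]\le CK_0\mathcal E\lesssim\delta^2 .
\end{equation}
With \eqref{eq:high}, this proves \eqref{eq:c1}.

\subsection{Control of the change of measure}\label{sec:cost}

We first prove \eqref{eq:c3}. Let $\iota=1$ and $z_n=P_Me_n=P_M(u(t_n)-Y_n)$. As $1-\tau/b_n=b_{n+1}/b_n$, \eqref{eq:error} gives on $\Omega_{n+1}$
\[
z_{n+1}=\frac{b_{n+1}}{b_n}z_n+\tau d_n+P_Mm_n,\qquad d_n=-K_0^2z_n+P_M\bigl(\partial_x^2(A_ne_{n+1}+r_n)+\partial_xp_n+q_n\bigr).
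\]
By \eqref{eq:prod}, \eqref{eq:rpq}, \eqref{eq:m} and \eqref{eq:Efinal}, we have $\E[\one_{\Omega_{n+1}}|d_n|^2]\lesssim\delta^2$ and $\E[\one_{\Omega_n}|P_Mm_n|^2]\lesssim\tau\delta^2$. On $\Omega_n$,
\[
\frac{z_n}{b_n}=\frac{z_0}{b_0}+\sum_{j<n}\frac{\tau\one_{\Omega_{j+1}}d_j}{b_{j+1}}+\sum_{j<n}\frac{\one_{\Omega_j}P_Mm_j}{b_{j+1}} .
\]
The last sum is a martingale. Moreover $\sum_{j<n}\tau b_{j+1}^{-1}\le Cb_n^{-1/2}$ and $\sum_{j<n}\tau b_{j+1}^{-2}\le2b_n^{-1}$. So the second moment of the right-hand side is $\lesssim\delta^2/b_n$, which proves \eqref{eq:c3}.

We turn to \eqref{eq:c2}. For $t\in(t_n,t_{n+1}]$, set
\[
dB(t)=\sigma(Y_n)^{-1}\Sigma(t)\,dW(t),\qquad\vartheta(t)=\one_{\Omega_n}\sigma(Y_n)^{-1}\mathcal I\gamma_ne_n .
\]
Since $\Sigma(t)\Sigma(t)^\star=a(Y_n)$, the L\'evy theorem shows that $B$ is a standard Brownian motion in $V_h$, like $\Pi W$. Equation \eqref{eq:Y} is the scheme \eqref{eq:scheme} with $\Pi W$ replaced by $\tilde B=B+\int_0^\cdot\vartheta\,dt$.

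The process $\vartheta$ is bounded. By the Girsanov theorem, $\tilde B$ is a Brownian motion under the measure $\mathbb Q$ with density $\exp(-\int_0^T\langle\vartheta,dB\rangle-\frac12\int_0^T|\vartheta|^2dt)$. Under $\mathbb Q$, the sequence $Y$ thus has the law of $X$. The relative entropy of $\PP$ with respect to $\mathbb Q$ is $\frac12\E\int_0^T|\vartheta|^2dt$. The Pinsker inequality, \eqref{eq:Efinal} and \eqref{eq:c3} yield
\[
\TV\bigl(\Law(Y),\Law(X)\bigr)^2\le C\tau\sum_{n<N}\E\bigl[\one_{\Omega_n}|\gamma_ne_n|^2\bigr]\lesssim\delta^2\Bigl(1+\iota\sum_{n<N}\frac\tau{b_n}\Bigr)\lesssim\delta^2(1+\iota\log N).
\]
Finally,
\[
\PP(\Omega_N^c)\le\PP(\|u\|_\alpha>R)+\PP(\|X\|_{\alpha,\rho}>R)+\TV\bigl(\Law(Y),\Law(X)\bigr).
\]
By Theorem~\ref{theo:reg} with $p=1/\varepsilon$, the first two terms are at most $C\rho\le C\delta$. This proves \eqref{eq:c2} and completes the proof of Proposition~\ref{propo:coupling}.\qed

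\subsection{Conclusion of the proof of Theorem~\ref{theo:W}}

Take $\iota=0$. We may assume that $\varphi(0)=0$. Let $p$ be such that $|g(z)|+|Dg(z)|+|D^2g(z)|\le C_g(1+|z|)^p$. Then $\phi(v)=\varphi(g(v))$ satisfies $|\phi(v)|\le C_g(1+\|v\|_\infty)^p$. Let $L=C_g(1+R)^p$, and let $\phi_L$ be $\phi$ truncated at the levels $\pm L$. The two functions agree when $\|v\|_\infty\le R$, so Theorem~\ref{theo:reg} gives
\[
\E|(\phi-\phi_L)(u(T))|+\E|(\phi-\phi_L)(X_N)|\le C\rho .
\]
Since $|\cdot|_{1/2,1}\le|\cdot|_{s,1}$,
\[
|\E\phi_L(u(T))-\E\phi_L(X_N)|\le2L\,\TV\bigl(\Law(Y),\Law(X)\bigr)+2L\,\PP(\Omega_N^c)+\E\bigl[\one_{\Omega_N}|g(u(T))-g(Y_N)|_{s,1}\bigr].
\]
By Lemma~\ref{lem:lin}(ii), \eqref{eq:c1} and \eqref{eq:c2}, the right-hand side is at most $CR^\nu\delta=C\rho^{1-(2+\nu)\varepsilon}$, where $\nu$ depends only on $p$. It remains to choose $\varepsilon$ such that $(2+\nu)\varepsilon\le\kappa$.\qed

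\subsection{Conclusion of the proof of Theorem~\ref{theo:TV}}

Take $\iota=1$. We work in the finite dimensional space $H_M=P_MH$. For $v\in H$, let $\mathcal C(v)=P_Ma(v)P_M$, viewed as an operator on $H_M$. Its eigenvalues lie in $[\lambda,\|a\|_\infty]$, and
\begin{equation}\label{eq:Cv}
\|\mathcal C(v)-\mathcal C(w)\|\le C|a(v)-a(w)|_{s,1},
\end{equation}
because its entries are Fourier coefficients of $a(v)$ of order at most $2M$. For covariances whose eigenvalues lie in a fixed compact subset of $(0,\infty)$, Gaussian laws satisfy
\begin{equation}\label{eq:gauss}
\TV\bigl(\mathcal N(y,t\mathcal C),\mathcal N(y',t\mathcal C')\bigr)\le C\bigl(t^{-1/2}|y-y'|+\|\mathcal C-\mathcal C'\|\bigr),\qquad t>0.
\end{equation}
For an $H$-valued random variable $v$, let $\mathcal G(v)$ be the mixture $\E\,\mathcal N(P_Mv,\tau\mathcal C(v))$. We compare both laws with mixtures of this form.

\subsubsection*{Treatment of the exact solution}
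The process $\beta$ defined by $d\beta=\mathcal C(u)^{-1/2}P_M\sigma(u)dW$ is a standard Brownian motion in $H_M$. We have
\[
dP_Mu=\mathfrak b\,dt+\mathcal C(u)^{1/2}d\beta,\qquad|\mathfrak b|\le C(1+|u|).
\]
Let $\tau_j=2^{-j}\tau$, $s_j=T-\tau_j$, and $\pi_j=\E\,\mathcal N\bigl(P_Mu(s_j),\tau_j\mathcal C(u(s_j))\bigr)$. Then $\pi_0=\mathcal G(u(t_{N-1}))$, and $\pi_j$ converges weakly to the law of $P_Mu(T)$. By independence of the increments of $\beta$,
\[
\pi_j=\E\,\mathcal N\Bigl(P_Mu(s_j)+\mathcal C(u(s_j))^{1/2}\bigl(\beta(s_{j+1})-\beta(s_j)\bigr),\ \tau_{j+1}\mathcal C(u(s_j))\Bigr).
\]
The square root is Lipschitz continuous on operators bounded below by $\lambda$. So by \eqref{eq:Cv} and Lemma~\ref{lem:time}, the mean in this formula differs from $P_Mu(s_{j+1})$ by at most $C(\tau_j+\tau_j^{1/2+s})$ in $L^2(\Omega)$. Then \eqref{eq:gauss} gives $\TV(\pi_j,\pi_{j+1})\le C\tau_j^s$. Summing over $j$,
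\begin{equation}\label{eq:tv1}
\TV\bigl(\Law(P_Mu(T)),\mathcal G(u(t_{N-1}))\bigr)\le C\tau^s\le C\delta .
\end{equation}

\subsubsection*{Treatment of the scheme}
Let $G=\sigma(X_{N-1})\Pi\Delta W_{N-1}$ and $\eta=P_MG$. Then
\[
P_MX_N=P_MX_{N-1}+\eta+\tau\Xi,\qquad\Xi=P_M\bigl(\Delta_h\Phi(X_N)+D^+F(X_{N-1})+f(X_{N-1})\bigr),
\]
and $\E|\Xi|^2\le C$ by Theorem~\ref{theo:reg}. Condition on $\mathcal F_{t_{N-1}}$. The vector $\eta$ is centered Gaussian with covariance $\tau\mathcal C_h$, where $\mathcal C_h=P_Ma(X_{N-1})\Pi P_M$. We have $\|\mathcal C_h-\mathcal C(X_{N-1})\|\le Ch$, and so $\mathcal C_h\ge\lambda/2$ for small $\rho$. Gaussian regression gives
\[
G=a(X_{N-1})\Pi\,\mathcal C_h^{-1}\eta+G^\perp,
\]
with $G^\perp$ independent of $\eta$. Condition also on $G^\perp$. As $\mathcal R$ is uniformly Lipschitz, $\Xi$ is then a $C^1$ function of $\eta$ with derivative bounded by $C$.

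For small $\tau$ and $\theta\in[0,1]$, the map $\mathcal T_\theta(y)=y+\theta\tau\Xi(y)$ is a diffeomorphism of $H_M$. It satisfies $|\det D\mathcal T_\theta-1|\le C\tau$ and $|\Xi(y)|\le2|\Xi(\mathcal T_\theta y)|$. Let $\mathfrak p$ be the density of $\eta$. The total variation distance between the conditional laws of $\mathcal T_1\eta$ and $\eta$ is at most
\begin{align*}
\int\bigl|\mathfrak p(y)-\mathfrak p(\mathcal T_1y)\det D\mathcal T_1(y)\bigr|dy
&\le C\tau+\tau\int_0^1\!\!\int|\nabla\mathfrak p(\mathcal T_\theta y)|\,|\Xi(y)|\,dy\,d\theta\\
&\le C\tau+C\tau\int|\nabla\mathfrak p|\,|\Xi|\,dy\ \le\ C\tau+C\sqrt\tau\Bigl(\int|\Xi|^2\mathfrak p\,dy\Bigr)^{1/2}.
\end{align*}
Take expectations, and use \eqref{eq:gauss} to replace $\mathcal C_h$ by $\mathcal C(X_{N-1})$. This gives
\begin{equation}\label{eq:tv2}
\TV\bigl(\Law(P_MX_N),\mathcal G(X_{N-1})\bigr)\le C\rho .
\end{equation}

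\subsubsection*{Conclusion}
The distance between $\mathcal G(X_{N-1})$ and $\mathcal G(Y_{N-1})$ is at most $\TV(\Law(X),\Law(Y))$. By \eqref{eq:gauss} and \eqref{eq:Cv}, the distance between $\mathcal G(Y_{N-1})$ and $\mathcal G(u(t_{N-1}))$ is at most
\[
\PP(\Omega_{N-1}^c)+C\,\E\Bigl[\one_{\Omega_{N-1}}\bigl(\tau^{-1/2}|z_{N-1}|+|a(u(t_{N-1}))-a(Y_{N-1})|_{s,1}\bigr)\Bigr].
\]
Since $b_{N-1}=5\tau$, Proposition~\ref{propo:coupling} and Lemma~\ref{lem:lin}(ii) show that both distances are $\lesssim\delta(1+\log N)^{1/2}$. Together with \eqref{eq:tv1} and \eqref{eq:tv2}, and for $\varepsilon$ small enough in terms of $\kappa$, this proves Theorem~\ref{theo:TV}.\qed

\end{document}
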